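\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\def\cO{{\cal O}}
\def\cT{{\cal T}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\def\proof{{\bf Proof. }}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\parskip\medskipamount

\begin{document}
\title{\bf On finite generation and normal subgroups of anisotropic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A. Rapinchuk asked whether the points of a reductive group $G$ over a
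finitely generated domain $R$ always lie in a finitely generated subgroup of
$G(F)$, where $F$ is the field of fractions of $R$. The case he needed was
the norm one group $SL_{1,D}$ of a division algebra. We show that the answer
is negative for division algebras of every even degree, already in Krull
dimension three, and for anisotropic groups of every Killing--Cartan type.
Both results come from a general criterion whose proof uses a Bruhat--Tits
tree but no unipotent elements of $G(F)$. We also answer, negatively and in
every degree $n\geq 2$, the question which led to this problem: a normal
subgroup of finite index in $SL_{1,D}(F)$ need not contain a subgroup of
finite index which is normal in $D^*$.
\end{abstract}

{\footnotesize {\bf Mathematics Subject Classification 2020:}
20G35, 20E08, 20G15; 16K20.\\
{\bf Key words and phrases:} anisotropic groups, finitely generated domains,
division algebras, finite generation, Bruhat--Tits tree.}

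\section{Introduction}

This paper deals with two questions of A. Rapinchuk. They are recorded in
the introduction of Abramenko's paper \cite{Ab1}, with a reference to
\cite{Rap}.

\begin{question}\label{Q1} \rm
Let $F$ be the field of fractions of a finitely generated domain $R$, and let
$G$ be a reductive $F$--group. Is $G(R)$ contained in a finitely generated
subgroup of $G(F)$?
\end{question}

\begin{question}\label{Q2} \rm
Let $D$ be a finite dimensional central division algebra over $F$. Does every
normal subgroup of finite index in $SL_{1,D}(F)$ contain a subgroup of finite
index which is normal in $D^*$?
\end{question}

Both arose from the theorem of Rapinchuk, Segev and Seitz \cite{RSS} that the
finite quotients of $D^*$ are solvable. Question~\ref{Q2} was a step towards
the same theorem for $SL_{1,D}(F)$, and Question~\ref{Q1} for $G=SL_{1,D}$
was a step towards Question~\ref{Q2}.

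Question~\ref{Q1} has a positive answer if $F$ is a global field. Abramenko
\cite{Ab1} found the answer to be negative for $G=SL_2$ and rings such as
$\ZZ[s,t]$. His method, which builds on \cite{BM}, has recently been applied
to elementary generation over Laurent polynomial rings in \cite{IS} and
\cite{Ab2}. These papers concern the split group $SL_2$, and their key
examples are unipotent matrices. For anisotropic groups, Abramenko
conjectured a negative answer when $D$ is a quaternion algebra and
$\dim R\geq 3$ (\cite[Conjecture 5.7]{Ab1}), and he left open what should
happen in degree greater than two. We prove the following (see
Corollary~\ref{even} and Theorem~\ref{normal}).

\begin{theo}\label{thmD}
Let $k$ be a global field and $D$ a central division $k$--algebra of degree
$n\geq 2$.
\begin{itemize}
\item[(i)] If $n$ is even and $F=k(s,t)$, then for every sufficiently large
finitely generated subring $R$ of $F$, no group between $SL_{1,D}(R)$ and
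$SL_{1,D}(F)$ is finitely generated.
\item[(ii)] If $D$ remains a division algebra at some non--archimedean place
of $k$, then Question~\ref{Q2} has a negative answer for $D\otimes_k k(t)$.
\end{itemize}
\end{theo}

Here ``sufficiently large'' means ``containing a certain finite subset of
$F$''. Part (i) is a special case of the main result of this paper, which
will be proved in Section 3.

\begin{theo}\label{thmG}
Let $G$ be a connected absolutely almost simple group over a finitely
generated field $K$. Assume:
\begin{itemize}
\item[(A)] $G$ has relative rank exactly one over some extension field of
$K$.
\item[(B)] $G$ contains a torus of the form $H\times_kK$, where $k\subseteq K$
is a global field and $H\neq 1$ is a $k$--torus.
\end{itemize}
Let $F=K(t_1,\ldots,t_d)$ with $d$ sufficiently large. Then for every
sufficiently large finitely generated subring $R$ of $F$, no group between
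$G(R)$ and $G(F)$ is finitely generated. If the extension in (A) is finite
and separable, and the torus in (B) is maximal, this holds for all $d\geq 2$.
\end{theo}

Assumption (B) is automatic if $G$ comes from a global subfield of $K$.
Assumption (A) is a real restriction; for instance, it never holds in type
$G_2$. Nevertheless, Section 4 will show that no type is exempt.

\begin{theo}\label{thmT}
Question~\ref{Q1} has a negative answer for some anisotropic, simply
connected, absolutely almost simple group of each Killing--Cartan type.
\end{theo}

Here is an outline of the proof of Theorem~\ref{thmG}. By (A), the group
$G(F)$ acts on a tree, and the edges at a base vertex $o$ are points of a
flag variety over the residue field. To an element $g$ which moves $o$ we
attach the first edge of the geodesic from $o$ to $g.o$. As $g$ runs through
a finitely generated group, all these points have unimodular coordinates over
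\emph{one} finitely generated ring (Proposition~\ref{criterion}). This is a
version, free of amalgams and elementary matrices, of the Bezout obstruction
in \cite[Theorem 3.4]{Ab1} and \cite[Theorem 3.9]{Ab2}.

The difficulty is to find enough elements of $G(R)$. We take a single
semisimple element which has a power congruent to $1$ modulo any given
non--zero integer of $k$, and we conjugate such powers by elements of $H(k)$
with denominators. Cancelling denominators against a congruence is a familiar
device from the theory of commensurators and from Suslin's work \cite{Sus}.
In our setting it leaves the matrix integral, whereas the first edge loses
its unimodularity (Proposition~\ref{mainstep}).

These results fall short of a complete solution in two respects. I do not
decide Question~\ref{Q1} for $SL_{1,D}$ when $D$ has odd degree, and I prove
nothing about it in Krull dimension two.

Section 2 contains the criterion for groups acting on trees, and Sections 3
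and 4 apply it. Section 5, which is independent of these, treats
Question~\ref{Q2}. The remaining cases are discussed in Section 6.

\section{About finitely generated groups acting on trees}

Let a group act on a tree $\cT$, and fix a vertex $o$. If $g.o\neq o$, we
write $e(g)$ for the first edge of the geodesic $[o,g.o]$. The second part of
the next lemma is close to \cite[Lemma 2.5]{Ab2}.

\begin{lemma}\label{edge}
Suppose that $g.o\neq o$ and $c.o=o$.
\begin{itemize}
\item[(i)] $e(cg)=e(cgc^{-1})=c.e(g)$.
\item[(ii)] If $c.e(g^{-1})\neq e(g^{-1})$, then $gcg^{-1}$ moves $o$, and
$e(gcg^{-1})=e(g)$.
\end{itemize}
\end{lemma}

\proof (i) is clear. In (ii), the paths $[g^{-1}.o,o]$ and $[o,cg^{-1}.o]$
use different edges at $o$, so together they form a geodesic. Its image under
$g$ joins $o$ to $gcg^{-1}.o$ and begins with $[o,g.o]$. \qed

\begin{lemma}\label{orbits}
Let $\Gamma$ be a finitely generated group acting on $\cT$. Then the edges
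$e(g)$ with $g\in\Gamma$ and $g.o\neq o$ lie in finitely many orbits of the
stabilizer $\Gamma_o$.
\end{lemma}

\proof Let $\cT_0$ be the union of the geodesics from $o$ to its images under
a finite symmetric generating set. Then $\Gamma.\cT_0$ is connected, so it
contains each $[o,g.o]$. It has finitely many $\Gamma$--orbits of oriented
edges. An element which carries one oriented edge with origin $o$ to another
such edge belongs to $\Gamma_o$. \qed

Now let $G\subseteq GL_n$ be a connected absolutely almost simple group over
a field $K$. For a subring $R$ of an extension field $F$ of $K$, we put
$G(R)=G(F)\cap GL_n(R)$. Let $K_0\supseteq K$ be a field and $P\in K_0[t]$ a
monic irreducible polynomial. We set
$$F=K_0(t),\qquad \cO=K_0[t]_{(P)},\qquad \kappa=K_0[t]/(P),$$
and we assume that $G$ has relative rank one over $\kappa$. As
$K\subseteq\cO$, the group $G$ defines a reductive group scheme over $\cO$.
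We apply unramified descent over the completion of $F$
(\cite[Section 5.1]{BT}, where the residue field need not be perfect).

\begin{fact}\label{tree}
$G(F)$ acts on a tree $\cT$, its Bruhat--Tits building, which has a
hyperspecial vertex $o$ with stabilizer $G(\cO)$. The edges $e$ at $o$
correspond bijectively to the proper parabolic $\kappa$--subgroups $Q_e$ of
$G$, and $G(\cO)$ acts on them through the reduction map
$G(\cO)\rightarrow G(\kappa)$. These data are natural with respect to
$K$--automorphisms of $F$ preserving $\cO$.
\end{fact}

The groups $Q_e$ are conjugate; let $l$ be their dimension. The group $GL_n$
acts by conjugation on the free $\ZZ$--module $V=\bigwedge^lM_n(\ZZ)$, in
which we fix a basis. For $g\in G(F)\setminus G(\cO)$ we define
$$x(g):=\textstyle\bigwedge^l{\rm Lie}\,Q_{e(g)}\ \in\ \PP(V\otimes\kappa).$$
All these points lie in one $G$--orbit $X\subseteq\PP(V)$, which is defined
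over the algebraic closure of $K$. It is an irreducible projective variety.
Its dimension is positive, because the set of roots of a proper parabolic
subgroup is not stable under the Weyl group. Since $G$ is almost simple,
\emph{no non--trivial torus of $G$ acts trivially on $X$}.

Let $A$ be a subring of an extension field of $\kappa$. We call a point of
$\PP(V)$ over that field \emph{unimodular over $A$} if it has a coordinate
vector whose entries lie in $A$ and generate the unit ideal. This property is
preserved by $GL_n(A)$ and by enlarging $A$.

\begin{prop}\label{criterion}
For each finitely generated subgroup $\Gamma$ of $G(F)$ there is a finitely
generated subring $A$ of $\kappa$ such that $x(g)$ is unimodular over $A$ for
all $g\in\Gamma\setminus G(\cO)$.
\end{prop}

\proof There are a finitely generated subring $C$ of $K_0$ with $P\in C[t]$
and a polynomial $f\in C[t]$ prime to $P$ such that
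$\Gamma\leq GL_n(B[1/P])$, where $B=C[t,1/f]$. Division by the monic
polynomial $P$ shows that the kernel of $B\rightarrow\kappa$ is $PB$. Hence
$B[1/P]\cap\cO=B$, and so $\Gamma_o\leq GL_n(B)$.

By Lemma~\ref{orbits}, the points $x(g)$ lie in finitely many
$\Gamma_o$--orbits. Choose a point in each orbit and a coordinate vector for
it with one entry equal to $1$. The ring $A$ generated by the image of $B$
and by the entries of these vectors has the required property. \qed

\section{Non--finite generation of groups between $G(R)$ and $G(F)$}

Let us say that a linear algebraic group $G$ \emph{has property (FG) over} a
finitely generated field $F$ if $G(R)$ lies in a finitely generated subgroup
of $G(F)$ for each finitely generated subring $R$ of $F$. If (FG) fails, then
every sufficiently large $R$ has field of fractions $F$ and gives a negative
answer to Question~\ref{Q1}.

\begin{lemma}\label{formal}
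\begin{itemize}
\item[(i)] If $\phi:G\rightarrow G'$ is an $F$--homomorphism of matrix groups
and $R\subseteq F$ is a finitely generated ring, then
$\phi(G(R))\subseteq G'(R')$ for a finitely generated ring $R'\subseteq F$.
In particular, (FG) does not depend on the embedding of $G$ into $GL_n$.
\item[(ii)] If $F$ is infinite and (FG) fails over $F$, it fails over $F(t)$.
\end{itemize}
\end{lemma}

\proof (i) The entries of $\phi(g)$ are polynomials in the entries of $g$ and
in $\det(g)^{-1}$. Adjoin their coefficients to $R$.

(ii) The elements of a finitely generated subgroup $\Gamma$ of $G(F(t))$ are
all regular at some point of $F$. Evaluation there is a homomorphism
$\Gamma\rightarrow G(F)$ which is the identity on $\Gamma\cap G(F)$. \qed

Until the end of the proof of Theorem~\ref{thmG}, we assume that $G$ and $K$
satisfy (A) and (B). By the \emph{special case} we mean that the extension in
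(A) is finite separable and that the torus in (B) is maximal. We first use
(A) to produce a tree.

\begin{lemma}\label{place}
There are a field $K'=K(t_1,\ldots,t_r)$ and a monic irreducible polynomial
$P\in K'[t]$ such that $G$ has rank one over $\kappa'=K'[t]/(P)$. In the
special case one can take $r=0$. Moreover, there is an element
$g_0\in G(K'(t))$ which is not in $G(K'[t]_{(P)})$.
\end{lemma}

\proof In the special case the first assertion is the theorem of the
primitive element. In general, let $G$ have rank one over $K_1$, and let $Q$
be a proper parabolic $K_1$--subgroup. It is a point of some connected
component $Y$ of the smooth $K$--scheme of parabolic subgroups of $G$. Put
$\kappa'=K(Y)$. Then $G$ is isotropic over $\kappa'$. Its rank there is at
most one, since $\kappa'$ embeds into the purely transcendental extension
$K_1(G/Q)$ of $K_1$. As $\kappa'$ is separably generated over $K$, it has the
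form $K'[t]/(P)$.

Let $E=K'(t)$, with $P$--adic completion $\widehat E$. By Hensel's lemma, $G$
has a proper parabolic $\widehat E$--subgroup, and hence an isotropic maximal
$\widehat E$--torus. The variety of maximal tori of $G$ is smooth and
rational (\cite[Expos\'e XIV, 6.1]{SGA}), so its $E$--points are dense among
its $\widehat E$--points. The $G(\widehat E)$--orbits on the latter are open.
Therefore some maximal $E$--torus $T$ is isotropic over $\widehat E$.

Let $L/E$ be a finite Galois extension splitting $T$, and let $w$ be an
extension of the $P$--adic valuation to $L$, with decomposition group $W$.
There is a cocharacter $\nu\neq 0$ of $T$ fixed by $W$. Choose $y\in L^*$
with $w(y)>0$ which is a unit at the other extensions of the valuation, and
put $g_0=\prod_{\sigma\in{\rm Gal}(L/E)}\sigma(\nu(y))\in T(E)$. For each
character $\chi$ of $T$ we have
$$w(\chi(g_0))=|W|\,\langle\chi,\nu\rangle\,w(y).$$
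So some eigenvalue of $g_0$ is not a unit at $w$. \qed

Since $G$ is unirational over $K$ (\cite[18.2]{Bo}), there is a dominant
$K$--rational map from some affine space ${\mathbb A}^m$ to $G$. We fix such
an $m$, except that in the special case we put $m=1$. With new variables
$s=(s_1,\ldots,s_m)$, we apply Section 2 to
$$K_0=K'(s),\qquad F=K'(s,t),\qquad \kappa=\kappa'(s).$$
Let $\Omega$ be an algebraic closure of $\kappa'$. A $\kappa$--point of $X$
can be viewed as a rational map from ${\mathbb A}^m$ to $X$ over $\Omega$.

\begin{lemma}\label{moving}
There is an element $g\in G(F)\setminus G(\cO)$ such that the rational map
$\xi:=x(g)$ is non--constant in the special case, and dominant otherwise.
\end{lemma}

\proof The translations $s\mapsto s+c$ with $c\in K^m$ preserve $\cO$ and fix
$g_0$, so they fix $x_0:=x(g_0)$. As $K$ is infinite, $x_0$ is a constant,
that is, a $\kappa'$--point. For $u\in G(K(s))\subseteq G(\cO)$,
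Lemma~\ref{edge}(i) gives $x(ug_0)=u.x_0$. If $u$ is a dominant rational map
to $G$, then $u.x_0$ is a dominant rational map to $X$. In the special case,
take such a map in any number of variables, choose two $K$--points at which
$u.x_0$ has different values, and restrict $u$ to the line through them. In
both cases put $g=ug_0$. \qed

Next we turn to (B). We may replace $k$ by its algebraic closure in $K$,
which is again a global field. Then the absolute Galois group of $K$ maps
onto that of $k$. A representation of a torus is determined by its weights,
so the representation of $H$ on $K^n$ comes from one over $k$. After a change
of basis we therefore have $H(k)\subseteq GL_n(k)$.

Let $k'\subseteq\Omega$ be a finite Galois extension of $k$ which splits $H$.
Fix a cocharacter $\mu\neq 0$ of $H$; in the special case choose it regular,
i.e. not orthogonal to any root. Let $\fo'$ be a ring of $S$--integers of
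$k'$, with $S$ finite, such that $(\sigma\mu)(\tau)$ lies in
$GL_n(\fo'[\tau,\tau^{-1}])$ for all $\sigma\in{\rm Gal}(k'/k)$.

Infinitely many maximal ideals $\fp$ of $\fo'$ have trivial decomposition
group over $k$; we call them \emph{split}. For such a $\fp$, choose $b\in k'$
which is a uniformizer at $\fp$ and a unit at the other conjugates of $\fp$.
Then
\begin{equation}\label{hp}
h_\fp:=\prod_{\sigma\in{\rm Gal}(k'/k)}\sigma(\mu(b))\ \in\ H(k)
\qquad{\rm and}\qquad h_\fp\in GL_n(\fo'_\fp)\,\mu(b).
\end{equation}
In particular $h_\fp$ has infinite order. We fix one element $\gamma\in H(k)$
of infinite order.

\begin{lemma}\label{dense}
$G(K)$ contains a finitely generated Zariski dense subgroup $\Delta$. There
is a $\delta\in\Delta$ such that $\delta\gamma^N\delta^{-1}$ moves
$x(g^{-1})$ for all $N\geq 1$.
\end{lemma}

\proof Among the finitely generated subgroups of $G(K)$ containing $\gamma$,
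choose $\Delta$ with Zariski closure of maximal dimension. The identity
component of this closure does not change when an element of $G(K)$ is
adjoined to $\Delta$. Hence it is normalized by the dense subgroup $G(K)$. It
is non--trivial, so it equals $G$.

The identity component $C$ of the closure of $\langle\gamma\rangle$ is a
non--trivial torus, and it lies in the closure of each
$\langle\gamma^N\rangle$. Its fixed points form a proper closed subset of
$X$. Choose $\delta\in\Delta$ with $\delta^{-1}.x(g^{-1})$ outside this
subset. \qed

The following proposition is the heart of the proof.

\begin{prop}\label{mainstep}
For each finitely generated subring $A$ of $\kappa$ there are an element
$\lambda\in\Delta$ and a split prime $\fp$ such that $h_\fp\lambda.\xi$ is
not unimodular over $A$.
\end{prop}

\proof We may replace $A$ by a larger finitely generated subring of
$\Omega(s)$. So assume that $\fo'\subseteq A$, that $\Delta\leq GL_n(A)$ and
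that $\xi$ is unimodular over $A$. Let $U\subseteq\Omega^m$ be a non--empty
Zariski open set on which all elements of $A$ are regular.

Denote by ${\rm pr}_j$ the projection onto the $\mu$--weight space of weight
$j$ in $V\otimes k'$. It is defined over $\fo'$. Let $j_0$ be the least $j$
such that ${\rm pr}_j$ does not vanish identically on $X$, and let
$Z\subsetneq X$ be the zero set of ${\rm pr}_{j_0}$. As $\mu$ acts
non--trivially on $X$, some point of $X$ has two non--zero weight components.
Its component of highest weight is a limit point of its $\mu$--orbit, and
hence a point of $Z$. Thus $Z\neq\emptyset$.

{\bf Claim.} \emph{There are $\lambda\in\Delta$ and $c\in U$ such that
$\lambda.\xi(c)\in Z$, but the image of $\lambda.\xi$ is not contained in
$Z$.}

Suppose first that $\xi$ is dominant. Then $\xi(U)$ contains a dense open
subset of $X$. Take $z\in Z$ and, by the density of $\Delta$, an element
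$\lambda$ with $\lambda^{-1}.z\in\xi(U)$. This $\lambda$ will do.

In the special case, let $B^+$ be the Borel subgroup containing $H$ whose
roots are positive on $\mu$, and let $x_-\in X$ be fixed by the opposite
Borel subgroup. The orbit of $x_-$ under the unipotent radical of $B^+$ is
dense in $X$, and that group changes a vector on the line $x_-$ only by terms
of higher $\mu$--weight. So ${\rm pr}_{j_0}$ maps the linear span of $X$ onto
the line $x_-$. Consequently $Z$ is a hyperplane section of $X$. Extend $\xi$
to a non--constant morphism $\PP^1\rightarrow X$, and choose
$\lambda\in\Delta$ with $\lambda.\xi(c)\notin Z$ for all $c$ in the
non--empty finite set $\PP^1\setminus U$. The projective curve
$\lambda.\xi(\PP^1)$ meets every hyperplane, so it meets $Z$ at some
parameter $c\in U$. The claim follows.

Let $y$ be a unimodular coordinate vector of $\lambda.\xi$ over $A$, and let
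$I_j$ be the ideal of $A$ generated by the entries of ${\rm pr}_j(y)$. Then
$I_j=0$ for $j<j_0$, and $\sum_jI_j=A$. Put $I=I_{j_0}$. By the claim,
$I\neq 0$, and $I$ is killed by evaluation at $c$. The latter implies
$I\cap\fo'=0$. For all but finitely many maximal ideals $\fp$ of $\fo'$ we
therefore have:
\begin{itemize}
\item[(1)] $I+\fp A$ lies in a maximal ideal $\fm$ of $A$.
\item[(2)] $I+\fp A$ lies in no prime ideal of height one of $A$.
\end{itemize}
Indeed, ${\rm Spec}\,A/I\rightarrow{\rm Spec}\,\fo'$ is dominant and of
finite type, so (1) follows from Chevalley's theorem. For (2), only finitely
many primes of height one contain $I\neq 0$, and each of them contains at
most one $\fp$.

Choose a split prime $\fp$ satisfying (1) and (2), and let $b$ be as in
(\ref{hp}). Suppose that $h_\fp\lambda.\xi$ is unimodular over $A$. Since
$\fo'_\fp\subseteq A_\fm$, it follows from (\ref{hp}) that
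$\mu(b)\lambda.\xi$ is unimodular over $A_\fm$. This point has the coordinate
vector $\sum_jb^{j-j_0}{\rm pr}_j(y)$. Hence the ideal
$$J=\sum_{j\geq j_0}b^{j-j_0}I_jA_\fm$$
is principal. It is non--zero and proper, since $I$ and $b$ lie in
$\fm A_\fm$. By Krull's principal ideal theorem, $J$ lies in a prime of
height one. On the other hand, $I_jA_\fm=A_\fm$ for some $j>j_0$, so $J$
contains a power of $b$ as well as $I$. That prime therefore contains $\fp$
and $I$, contrary to (2). \qed

{\bf Proof of Theorem~\ref{thmG}.} By Lemma~\ref{formal}(ii) it is enough to
show that (FG) fails over $F=K'(s,t)$. This field is purely transcendental
over $K$, of degree two in the special case.

Let $\fo$ be a ring of $S$--integers of $k$, with $S$ finite and
non--empty, such that $\gamma\in GL_n(\fo)$. Let $R\subseteq F$ be a finitely
generated ring containing $\fo$ such that $g\in G(R)$ and $\Delta\leq G(R)$.
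Suppose that $G(R)\leq\Gamma\leq G(F)$ with $\Gamma$ finitely generated. Take
$A$ from Proposition~\ref{criterion}, and then $\lambda$ and $h=h_\fp$ from
Proposition~\ref{mainstep}.

Choose $0\neq a\in\fo$ such that $ah$ and $ah^{-1}$ have entries in $\fo$.
The ring $\fo/a^2\fo$ is finite, so $\gamma^N\equiv 1\bmod a^2$ for some
$N\geq 1$. Put
$$u=(\lambda g\delta)\,\gamma^N\,(\lambda g\delta)^{-1},\qquad z=huh^{-1}.$$
Then $u=1+a^2u'$ with $u'\in M_n(R)$, and
$$z=1+(ah)\,u'\,(ah^{-1})\in M_n(R).$$
The same applies to $z^{-1}$. Thus $z\in G(R)\leq\Gamma$.

The elements $h,\lambda,\delta,\gamma$ lie in $G(K)$, so they fix $o$. By
Lemmas~\ref{dense} and \ref{edge}, the element $z$ moves $o$, and
$x(z)=h\lambda.x(g)=h_\fp\lambda.\xi$. This point is not unimodular over $A$,
which contradicts the choice of $A$. \qed

\begin{cor}\label{even}
Let $D$ be a central division algebra of even degree over a global field $k$.
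Then $SL_{1,D}$ does not have property (FG) over $k(t_1,\ldots,t_d)$ for any
$d\geq 2$.
\end{cor}

\proof By weak approximation there is a separable quadratic extension $k_1/k$
having local degree two at each of the finitely many places where $D$ is not
split. Passing to $k_1$ halves the even local indices and leaves the odd ones
unchanged. The index is the least common multiple of the local indices, so it
is halved as well. Thus $D\otimes_kk_1\cong M_2(D_1)$ with a division algebra
$D_1$, and $SL_{1,D}$ has rank one over $k_1$. With any maximal $k$--torus as
$H$, we are in the special case of Theorem~\ref{thmG}. \qed

\begin{remark} \rm
Since $D$ stays a division algebra over $k(t_1,\ldots,t_d)$, these groups are
anisotropic. In degree two we obtain \cite[Conjecture 5.7]{Ab1} for these
algebras and all sufficiently large $R$. Some condition on $R$ is necessary:
the Hamilton quaternions of norm one with coordinates in $\ZZ[s,t]$ form a
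group of order eight.
\end{remark}

\begin{example} \rm
Theorem~\ref{thmG} also applies to the following groups.
\begin{itemize}
\item[(i)] Every outer form of type $A_2$ over a global field, with $d\geq2$.
Such a group becomes quasi--split, and stays outer, over a suitable finite
separable extension. This includes the special unitary groups of division
algebras of degree three.
\item[(ii)] Every absolutely almost simple group of relative rank one over an
infinite finitely generated field. Take $H={\mathbb G}_m$.
\item[(iii)] The anisotropic group ${\rm Spin}(q)$, where
$q=\langle 1,1,x_3,\ldots,x_m\rangle$ over $K=\QQ(x_3,\ldots,x_m)$ and
$m\geq 5$. The form has Witt index one over $K(\sqrt{-x_3})$, and one takes
$H={\rm Spin}\langle 1,1\rangle$.
\end{itemize}
\end{example}

\section{Anisotropic groups of arbitrary type}

The rational points of an anisotropic group can admit a retraction onto those
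of a smaller group. This lets us do without Assumption (A).

{\bf Proof of Theorem~\ref{thmT}.} Fix an irreducible reduced root system
with simple roots $\alpha_1,\ldots,\alpha_r$, numbered so that $\alpha_1$ is
long. Let $G_0$ be the simply connected $\QQ$--group obtained by twisting the
split group over $\QQ(\sqrt{-1})$ by the Chevalley involution. Then
$G_0({\mathbb R})$ is compact, and $G_0$ has a maximal $\QQ$--torus on whose
characters complex conjugation acts as $-1$. All elements of order two of the
corresponding adjoint torus are $\QQ$--rational. For $2\leq j\leq r$, let
$a_j$ be the one with $\alpha_j(a_j)=-1$ and $\alpha_i(a_j)=1$ for $i\neq j$.
We regard $a_j$ as an automorphism of $G_0$. Put
$$F_0=\QQ(s,t),\qquad \widetilde F=F_0(y_2,\ldots,y_r),\qquad
F=F_0(y_2^2,\ldots,y_r^2),$$
and let $\sigma_j\in{\rm Gal}(\widetilde F/F)$ change the sign of $y_j$ only.
Twisting $G_0$ by $\sigma_j\mapsto a_j$ gives an $F$--group $G$ with
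$$G(F)=\{g\in G_0(\widetilde F)\mid \sigma_j(g)=a_j(g)\ {\rm for\ all}\ j\}.$$
It is anisotropic, because $\widetilde F$ embeds into ${\mathbb R}$. Let
$C\leq G_0$ be the $\QQ$--subgroup fixed by all the $a_j$. It is also an
$F$--subgroup of $G$.

Consider the iterated $y_j$--adic valuation of $\widetilde F$, whose residue
field is $F_0$. By compactness we can embed $G_0$ into the orthogonal group
of a diagonal form $\langle c_1,\ldots,c_n\rangle$ with positive $c_i\in\QQ$.
Each column $(g_{1j},\ldots,g_{nj})$ of an element of $G_0(\widetilde F)$
satisfies $\sum_ic_ig_{ij}^2=c_j$. Its entries are integral: otherwise,
dividing by the square of an entry of least valuation and reducing would make
the form isotropic over the formally real field $F_0$. So reduction is a
homomorphism $\pi:G_0(\widetilde F)\rightarrow G_0(F_0)$. As
$\pi\circ\sigma_j=\pi$, it restricts to a retraction
$G(F)\rightarrow C(F_0)$.

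Suppose that $G$ has (FG) over $F$. By Lemma~\ref{formal}(i) and this
retraction, $C$ has (FG) over $F_0$. So does its identity component $C^0$,
since subgroups of finite index inherit finite generation.

The group $C^0$ is reductive. Its roots are the roots $\beta$ in which
$\alpha_2,\ldots,\alpha_r$ have even coefficients. For such a root
$\langle\beta,\alpha_1^\vee\rangle$ is even, and because $\alpha_1$ is long,
it is zero unless $\beta=\pm\alpha_1$. Hence $\pm\alpha_1$ define a normal
$\QQ$--subgroup $L$ of $C^0$ of type $A_1$. It is simply connected and
anisotropic, so $L=SL_{1,D}$ for a quaternion division algebra $D$ over
$\QQ$. Conjugation defines a homomorphism $p:C^0\rightarrow L_{ad}$.

Given a finitely generated ring $R\subseteq F_0$, choose a finitely generated
subgroup $\Gamma$ of $C^0(F_0)$ containing $L(R)$. The quotient
$L_{ad}(F_0)/p(L(F_0))$ embeds into $F_0^*/F_0^{*2}$. Therefore
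$p(\Gamma)\cap p(L(F_0))$ has finite index in $p(\Gamma)$ and is finitely
generated. Its preimage in $L(F_0)$ is finitely generated, as $p|_L$ has
finite kernel, and it contains $L(R)$. Thus $L$ has (FG) over $\QQ(s,t)$,
contradicting Corollary~\ref{even}. \qed

\section{Normal subgroups of finite index in $SL_{1,D}(F)$}

Over a global field the answer to Question~\ref{Q2} is positive. By the
Margulis--Platonov theorem for these groups (see \cite{Seg} and \cite{RSS}),
a normal subgroup of finite index contains a principal congruence subgroup
for the non--archimedean places at which $D$ stays a division algebra, and
such a congruence subgroup is normal in $D^*$. One variable is enough to
change this, because it provides infinitely many valuations with which one
can work simultaneously.

\begin{theo}\label{normal}
Let $D_0$ be a central division algebra of degree $n\geq 2$ over a global
field $k$, and let $w$ be a non--archimedean place such that
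$D_w=D_0\otimes_kk_w$ is a division algebra. Put $F=k(t)$ and
$D=D_0\otimes_kF$. Then $SL_{1,D}(F)$ has a normal subgroup $N$ with finite
cyclic quotient such that $N_0=\bigcap_{d\in D^*}dNd^{-1}$ has infinite index
in $SL_{1,D}(F)$.
\end{theo}

Such algebras exist for all $k$ and $n$: prescribe the invariants $1/n$ and
$-1/n$ at two non--archimedean places.

\proof Let $\FF_q$ be the residue field of $k_w$. That of $D_w$ is
$\FF_{q^n}$. By density, $D_0$ contains a uniformizer $\Pi$ of $D_w$, and
conjugation by $\Pi$ induces a generator $\sigma$ of
${\rm Gal}(\FF_{q^n}/\FF_q)$.

Let $a\in k$. Each element of $D^*$ has the form $(t-a)^id'$, where $d'$ is
regular at $a$ and $d'(a)\neq 0$. As $D_0$ is a division algebra, the reduced
norm of $d'$ does not vanish at $a$. Hence every $g\in SL_{1,D}(F)$ is
regular at $a$. Its value $g(a)$ has reduced norm one, so it is a unit of the
valuation ring of $D_w$.

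Choose $\varpi\in k$ with $0<|\varpi|_w<1$. Put $a_0=0$ and $a_j=\varpi^j$
for $j\geq 1$. Let $\rho_j(g)\in\FF_{q^n}^*$ be the residue of $g(a_j)$.
Since $g(a_j)\rightarrow g(0)$ in $D_w$, we have $\rho_j(g)=\rho_0(g)$ for
almost all $j$. So
$$\chi(g)=\prod_{j\geq 1}\rho_j(g)\rho_0(g)^{-1}$$
defines a homomorphism $SL_{1,D}(F)\rightarrow\FF_{q^n}^*$. Let $N$ be its
kernel.

For $m\geq 1$ consider $d_m=t-a_m+a_m\Pi\in D^*$. We have
$d_m(a_m)=a_m\Pi$. For $j\geq 0$ with $j\neq m$, we have
$|a_j-a_m|_w\geq|a_m|_w$, so $d_m(a_j)$ is a scalar multiple of a unit with
residue $1$. Consequently
\begin{equation}\label{conj}
\rho_m(d_mgd_m^{-1})=\sigma(\rho_m(g)),\qquad
\rho_j(d_mgd_m^{-1})=\rho_j(g)\quad(j\neq m).
\end{equation}
If $g\in N_0$, then $\chi(g)=\chi(d_mgd_m^{-1})=1$. By (\ref{conj}) this
forces $\rho_m(g)\in\FF_q$ for all $m\geq 1$.

There are $(q^n-1)/(q-1)>q-1$ elements of norm one in $\FF_{q^n}$. By
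Hilbert's Theorem 90 and density, some $\omega\in D_0$ is a $w$--adic unit
whose residue satisfies $\sigma(\bar\omega)/\bar\omega\notin\FF_q$. The
commutators $g_m=d_m\omega d_m^{-1}\omega^{-1}$ belong to $SL_{1,D}(F)$, and
$$\rho_m(g_m)=\sigma(\bar\omega)/\bar\omega\notin\FF_q,\qquad
\rho_j(g_m)=1\quad(j\neq m).$$
Hence $g_1,g_2,\ldots$ lie in distinct cosets of $N_0$. \qed

\begin{remark} \rm
The quotient by $N$ is cyclic, so the theorem says nothing against the
solvability of the finite quotients of $SL_{1,D}(F)$. It shows that one
cannot get there by answering Question~\ref{Q2} as it stands.
\end{remark}

\section{Some open problems}

\begin{question}\label{odd} \rm
Can property (FG) fail for $SL_{1,D}$ when $D$ has odd degree?
\end{question}

Over any extension field, the rank of such a group is even, so Assumption (A)
is never satisfied. It is reported in \cite{Ab1} that Rapinchuk deduced a
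positive answer to Question~\ref{Q2} from a positive answer to
Question~\ref{Q1} for $SL_{1,D}$. I have not seen that argument or its
precise hypotheses, and I therefore do not claim that Theorem~\ref{normal}
settles Question~\ref{odd}.

\begin{question} \rm
Is there a counterexample to Question~\ref{Q1} with $\dim R=2$?
\end{question}

Proposition~\ref{criterion} cannot provide one. The residue field $\kappa$
is then a global field, and all points of $\PP(V\otimes\kappa)$ are
unimodular over a ring of $S$--integers with class number one.

Finally, for split groups of higher rank a positive answer would have strong
consequences. The following complements \cite[Remark 5.6]{Ab1}, where the
implication from $K$--theory to Question~\ref{Q1} is pointed out.

\begin{remark} \rm
Suppose that $SL_n$ has (FG) for all $n\geq 3$ over all finitely generated
fields. Then $G_1(A)$ is finitely generated for every finitely generated
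commutative ring $A$, and so Bass's conjecture holds for $K_1$. Indeed, by
Quillen's localization sequence and induction on the dimension, it suffices
to treat a regular domain $R$, for which $G_1(R)=R^*\times SK_1(R)$. The
group $R^*$ is finitely generated, and $SL_n(R)$ maps onto $SK_1(R)$ for
large $n$. A finitely generated subgroup of $SL_n(F)=E_n(F)$ lies in
$E_n(R[1/f])$ for some $0\neq f\in R$. So (FG) implies that $SK_1(R)$ has
trivial image in some $K_1(R[1/f])$. It is then contained in the image of
$G_1(R/fR)$, which is finitely generated by induction.
\end{remark}

\end{document}
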